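\documentclass[onecolumn,10pt]{IEEEtran}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheoremstyle{mythm}{3pt}{3pt}{}{16pt}{\bfseries}{:}{.5em}{}
\theoremstyle{mythm}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{coro}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\err}{\mathrm{err}}
\newcommand{\era}{\mathrm{era}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}
\title{Exact Mutation Thresholds for Robust Parent-Identifying Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A robust parent-identifying code exposes a member of any coalition of at most $t$ users, even if a proportion of the coordinates of the forged word have been altered or erased. Barg and Kabatiansky asked how large this proportion can be for $q$-ary codes of positive rate, and found it for $t=2$. In this paper, we determine it for all $q>t\ge2$, in four mutation models. First, we reduce the forbidden configurations to a finite family of graphs by uncrossing. This expresses each threshold as a finite max-min problem for weighted chromatic polynomials. We then solve this problem in closed form for $q\ge Ct$, where $C$ is an absolute constant. For errors, the threshold equals $\frac1{t+1}\prod_{i=1}^t(1-i/q)$ when $q\ge t(t+1)/2$, but it is strictly smaller when $Ct\le q<t^2/5$.
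\end{abstract}

\section{Introduction}\label{intro}

Traitor tracing \cite{CFN} allows a distributor to name a culprit when several users combine their keys into a pirate decoder. Codes with the identifiable parent property (IPP codes) \cite{HLLT,SSW} do this with no risk of accusing an innocent user. Barg \textit{et al.} \cite{BCEKZ} proved that $q$-ary codes of positive rate resisting $t$ colluders exist if and only if $q>t$. This theory assumes that each symbol of the forgery is copied from a colluder. Barg and Kabatiansky \cite{BK} introduced robust IPP codes, which tolerate violations of that rule.

Fix integers $q>t\ge2$ and an alphabet $Q$ of size $q$. A \textit{coalition} in a code $\cC\subseteq Q^n$ is a nonempty set $X$ of at most $t$ codewords. Write $X(i)=\{\mathbf x(i):\mathbf x\in X\}$. A coordinate $i$ is \textit{detectable} for $X$ if $|X(i)|\ge2$. Given a word $\mathbf y\in(Q\cup\{*\})^n$, where $*$ is an erasure, the coordinate $i$ is \textit{mutant} for $X$ if $\mathbf y(i)\notin X(i)$.

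We consider four models. In the \textit{error} model a mutant coordinate may hold any symbol, and in the \textit{erasure} model it must hold $*$. Each of the two has a \textit{restricted} version, in which mutant coordinates must be detectable, as in the marking assumption of \cite{BS}.

\begin{definition}\label{defIPP}
Fix a model and $0\le\eps\le1$. A coalition $X$ is an \textit{$\eps$-parent set} of $\mathbf y$ if at most $\eps n$ coordinates are mutant for $X$, and all of them obey the rules of the model. The code $\cC$ is a \textit{$(t,\eps)$-IPP code} if, for every $\mathbf y$ that has an $\eps$-parent set, some codeword belongs to all $\eps$-parent sets of $\mathbf y$.
\end{definition}

Let $M(n,\eps)$ be the maximum size of such a code. The \textit{critical proportion}, or \textit{threshold}, is
\[
\sup\Big\{\eps:\ \limsup_{n\to\infty}\tfrac1n\log M(n,\eps)>0\Big\}.
\]
We denote it by $\eps_\err$ and $\eps_\era$ in the error and erasure models, and by $\eps_\err^D$ and $\eps_\era^D$ in their restricted versions.

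Barg and Kabatiansky \cite{BK} showed that a positive proportion of mutations can be tolerated whenever $q>t$. They related the problem to hash codes and separating codes, and found the exact proportion for $t=2$. To our knowledge, no exact value was known for any $t\ge3$.

In this paper, we determine all four thresholds for every $q>t\ge2$, as the values of explicit finite optimization problems (Theorem \ref{general}). We also solve these problems when $q\ge Ct$, for an absolute constant $C$ (Theorem \ref{closed}). Put $(q)_k=q(q-1)\cdots(q-k+1)$, let $S(\ell,k)$ be the Stirling numbers of the second kind, and define
\begin{equation}\label{pm}
p_m=\frac1{q^{2t-m+2}}\sum_{k=1}^{t-m+2}S(t-m+2,k)\,(q)_{k+m-1}\,(q-k)^{t-m+1},\qquad 2\le m\le t+1.
\end{equation}
Then, for $q\ge Ct$,
\begin{equation}\label{answer}
\eps_\era=p_2,\qquad \eps_\era^D=p_3,\qquad
\eps_\err=\min_{2\le m\le t+1}\frac{p_m}m,\qquad
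\eps_\err^D=\min_{3\le m\le t+1}\frac{p_m}m .
\end{equation}
The index $m$ counts the coalitions that the pirates make indistinguishable. For errors, the best choice is $m=t+1$ over large alphabets, but it is about $q/t$ when $t\ll q\ll t^2$.

Our main step is to show that every forbidden configuration can be replaced by a graph whose vertices are the blocks of a chain of partitions. The replacement is valid for all distributions of the symbols at once. Several other ingredients are known. Minimal configurations come from \cite{BCEKZ,SSW}, and their use with expurgation for a general channel is formulated in \cite{GCKM}. Our converse is a Plotkin-type average, as for hash codes \cite{BBDK,BK}. Zero-rate thresholds described by mixtures of product distributions also occur in list decoding \cite{ZBJ}. Uncrossing is a standard tool of combinatorial optimization \cite{EG}, and the expansion in Lemma \ref{uniform} was used for the same kind of question by Fadnavis \cite{Fad}.

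The rest of the paper has four sections. Section \ref{forbidden} describes the forbidden configurations and reduces them to graphs. Section \ref{allq} gives the thresholds for every alphabet, and Section \ref{largeq} proves (\ref{answer}). Section \ref{conclusion} concludes.

\section{Forbidden configurations}\label{forbidden}

\subsection{Minimal configurations}

\begin{definition}[\cite{BCEKZ}]
A family $\cF=\{X_1,\ldots,X_m\}$ of nonempty sets of size at most $t$ is a \textit{minimal configuration} if $\bigcap_jX_j=\emptyset$, while any $m-1$ of the sets have a common member. Its \textit{ground set} is $\bigcup_jX_j$.
\end{definition}

For each $j$ there is a member $\mathbf x_j$ that lies in every set of $\cF$ except $X_j$. These members are distinct. Hence $2\le m\le t+1$, and the ground set has at most $t(t+1)$ members.

A minimal configuration of coalitions in $\cC$ is \textit{forbidden} if its coalitions are all $\eps$-parent sets of one word. If the parent sets of a word have empty intersection, some of them form a minimal configuration. So $\cC$ is a $(t,\eps)$-IPP code if and only if it contains no forbidden minimal configuration. Put
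\[
z(\cF)=|\{i:\ X_1(i)\cap\cdots\cap X_m(i)=\emptyset\}|.
\]

\begin{lemma}\label{criterion}
Let $\cF$ be a minimal configuration of $m$ coalitions in $\cC$. In the erasure model, $\cF$ is forbidden if and only if $z(\cF)\le\eps n$. In the error model, $\cF$ is forbidden if and only if $z(\cF)\le m\lfloor\eps n\rfloor$. If $m\ge3$, the same statements hold in the restricted models.
\end{lemma}

\begin{IEEEproof}
Let $I$ be the set of coordinates counted by $z(\cF)$. For any $\mathbf y$, each $i\in I$ is mutant for some $X_j$. In the erasure model this forces $\mathbf y(i)=*$, so that $i$ is mutant for every $X_j$. The two conditions are therefore necessary.

Conversely, outside $I$ let $\mathbf y(i)$ be a symbol common to all the sets $X_j(i)$. In the erasure model, put $*$ on $I$. In the error model, split $I$ into parts $I_1,\ldots,I_m$ of size at most $\lfloor\eps n\rfloor$, and put $\mathbf y(i)=\mathbf x_j(i)$ for $i\in I_j$. The coordinates mutant for $X_j$ then lie in $I_j$.

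Finally, let $m\ge3$. Any two coalitions of $\cF$ share a codeword. Thus $X_j(i)=\{a\}$ implies that $a\in X_k(i)$ for all $k$. Hence every $i\in I$ is detectable for every coalition, and the words just constructed obey the restriction.
\end{IEEEproof}

\subsection{Reduction to graphs}

We refer to symbols also as colors. Let $\mu$ be a probability distribution on $Q$, and color the ground set of $\cF$ independently according to $\mu$. Denote by $P_\cF(\mu)$ the probability that no color occurs in all the sets of $\cF$. For a graph $H$, denote by $P_H(\mu)$ the probability that such a coloring of its vertices is proper. We write $P_H$ when $\mu$ is uniform. Thus $q^{|V(H)|}P_H$ is the chromatic polynomial of $H$ at $q$.

\begin{definition}\label{defH}
Let $2\le m\le t+1$. Take partitions $\Pi_1,\ldots,\Pi_r$ of $[m]=\{1,\ldots,m\}$, not necessarily distinct, such that each refines the preceding one, $|\Pi_1|\ge2$, $\Pi_r$ consists of singletons, and
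\[
\sum_{i=1}^r(|\Pi_i|-1)=t.
\]
Form a graph on the pairs $(i,B)$ with $B\in\Pi_i$, joining $(i,B)$ and $(i',B')$ when $B\cap B'=\emptyset$. We call $i$ the \textit{level} of $(i,B)$. The family of all such graphs is denoted by $\cH_m$.
\end{definition}

For example, $\cH_2=\{K_{t,t}\}$ and $\cH_{t+1}=\{K_{t+1}\}$.

\begin{lemma}\label{uncross}
\begin{itemize}
\item[(a)] For each $H\in\cH_m$ there is a minimal configuration of $m$ sets on the ground set $V(H)$ such that a coloring is proper for $H$ if and only if no color occurs in all $m$ sets.
\item[(b)] For each minimal configuration $\cF$ of $m$ sets there is $H\in\cH_m$ such that $P_\cF(\mu)\ge P_H(\mu)$ for all $\mu$.
\end{itemize}
\end{lemma}

\begin{IEEEproof}
Describe a configuration by the nonempty sets $O_u=\{j:u\notin X_j\}$, one for each member $u$. Minimality says that every singleton is among them. A color occurs in all the $X_j$ exactly when the sets $O_u$ of the members with that color have empty intersection. By convention, the intersection of no sets is $[m]$.

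(a) Put $O_{(i,B)}=B$. Exactly $t$ blocks miss any given $j$, so $|X_j|=t$. Any two blocks are nested or disjoint. Hence a collection of blocks has empty intersection if and only if two of them are disjoint.

(b) First add new members to the $X_j$, each to one set only, until all the sets have size $t$. This does not increase $P_\cF(\mu)$. From now on we allow members with $O_u=[m]$, whose colors are irrelevant.

Suppose that $O_u$ and $O_w$ intersect and neither contains the other. Replace them by $O_u\cap O_w$ and $O_u\cup O_w$. The sizes of the $X_j$ are unchanged, no set becomes empty, and the singletons are untouched. We claim that $P_\cF(\mu)$ does not increase.

Fix the colors of the other members. Let $N_c$ be the intersection of the sets $O_v$ over those other members $v$ that have color $c$. If some $N_c$ is empty, the conditional probability is zero both before and after the replacement. Otherwise put
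\begin{gather*}
U=\{c:N_c\cap O_u=\emptyset\},\qquad W=\{c:N_c\cap O_w=\emptyset\},\\
R=\{c:N_c\cap O_u\cap O_w=\emptyset\}\setminus(U\cup W).
\end{gather*}
Before the replacement, $u$ must avoid $U$, $w$ must avoid $W$, and they must not share a color of $R$. This has probability
\begin{equation}\label{before}
(1-\mu(U))(1-\mu(W))-\sum_{c\in R}\mu(c)^2.
\end{equation}
After it, one member must avoid $U\cup W\cup R$ and the other must avoid $U\cap W$. This has probability
\begin{equation}\label{after}
(1-\mu(U\cup W))(1-\mu(U\cap W))-\mu(R)(1-\mu(U\cap W)).
\end{equation}
The first product in (\ref{after}) is at most the one in (\ref{before}), since the factors have the same sum and are further apart. Also $\mu(c)\le1-\mu(U\cap W)$ for $c\in R$. The claim follows.

Each replacement increases $\sum_u|O_u|^2$, so the process ends with sets that are pairwise nested or disjoint. Discard the members with $O_u=[m]$. Since all the $X_j$ have size $t$, every $j$ lies in the same number $r$ of the remaining sets, counted with multiplicity. One copy of each maximal set gives a partition $\Pi_1$ of $[m]$ into at least two blocks. Removing these sets and repeating gives successive refinements $\Pi_2,\ldots,\Pi_r$. The last one consists of singletons, because all singletons are present. Finally, $\sum_i(|\Pi_i|-1)=|X_1|=t$. We have reached a configuration of the kind in (a).
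\end{IEEEproof}

Write $e(H)$ for the number of edges of $H$, and put
\[
\pi_k=\frac{(q)_k}{q^k},\qquad e_m=\binom{t+1}2+\binom{t-m+2}2.
\]
For $H\in\cH_m$, put $s=t-m+1$ and $t_i=\sum_{j\le i}(|\Pi_j|-1)$. Then $0=t_0<t_1<\cdots<t_{r-1}=s$ and $t_r=t$.

\begin{lemma}\label{basic}
Each $H\in\cH_m$ has at most $2t$ vertices and maximum degree at most $t$. Moreover,
\[
e(H)=\binom{t+1}2+\sum_{i<r}t_i\le e_m
\qquad\text{and}\qquad P_H\ge\pi_{t+1}\pi_{s+1}.
\]
\end{lemma}

\begin{IEEEproof}
There are $t+r\le2t$ vertices. If $j\in B$, the neighbors of $(i,B)$ are among the $t$ blocks that miss $j$.

List the vertices level by level. A block is disjoint from all but one block of each earlier level, and from all other blocks of its own level. So the vertices of level $i$ have $t_{i-1},t_{i-1}+1,\ldots,t_i$ earlier neighbors. Summing gives $e(H)$, and coloring in this order gives $P_H\ge\pi_{t+1}\prod_{i<r}(1-t_i/q)$. Both bounds follow because $t_1,\ldots,t_{r-1}$ are distinct integers between $1$ and $s$.
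\end{IEEEproof}

\section{Thresholds for every alphabet}\label{allq}

\subsection{A max-min formula}

The four models differ in two parameters. Put $w_m=1$ for erasures and $w_m=m$ for errors. Put $m_0=2$ in the unrestricted models and $m_0=3$ in the restricted ones. A \textit{mixture} $\nu$ is a finitely supported probability measure on the distributions $\mu$. We write $P_H(\nu)$ and $P_\cF(\nu)$ for the corresponding averages. Define
\begin{equation}\label{theta}
\theta=\max_\nu\ \min_{m_0\le m\le t+1}\ \min_{H\in\cH_m}\frac{P_H(\nu)}{w_m}.
\end{equation}
Only finitely many graphs occur. By Carath\'eodory's theorem, the support of $\nu$ may be limited to one more point than the number of graphs. Hence the maximum is attained, and (\ref{theta}) is a polynomial optimization problem in finitely many variables.

\begin{theorem}\label{general}
Let $q>t\ge2$. In each of the four models the threshold equals $\theta$. More precisely:
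\begin{itemize}
\item[(a)] if $\eps>\theta$, then $M(n,\eps)\le4t^2/(\eps-\theta)$ for all $n\ge2/(\eps-\theta)$;
\item[(b)] if $\eps<\theta$, then there is $c>0$ such that $M(n,\eps)\ge e^{cn}$ for all sufficiently large $n$.
\end{itemize}
\end{theorem}

\begin{IEEEproof}
(a) Let $\cC$ be a $(t,\eps)$-IPP code of size $M$, where we may assume that $M\ge2t$. Let $\mu_i$ be the distribution of the $i$th symbol of a random codeword. Let $\nu$ give weight $1/n$ to each $\mu_i$. There are $m\ge m_0$ and $H\in\cH_m$ with $P_H(\nu)\le w_m\theta$.

Map $V(H)$ into $\cC$ by a uniformly random injection. By Lemma \ref{uncross}(a), this gives a minimal configuration $\cF$ in $\cC$. It is not forbidden, so Lemma \ref{criterion} gives $z(\cF)>w_m(\eps n-1)$.

Sampling at most $2t$ codewords with replacement produces a repetition with probability at most $2t^2/M$. Hence coordinate $i$ is counted by $z(\cF)$ with probability at most $P_H(\mu_i)+2t^2/M$. Taking expectations, we get
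\[
\eps-\frac1n<\theta+\frac{2t^2}M,
\]
which proves (a).

(b) Take an optimal mixture, scale it by $1-\delta$, and add weight $\delta$ at the uniform distribution. For small $\delta>0$, the resulting mixture $\nu$ satisfies $P_H(\nu)\ge w_m(\eps+\delta)$ for all $m\ge m_0$ and $H\in\cH_m$. By Lemma \ref{uncross}(b), the same bound holds for $P_\cF(\nu)$, for every minimal configuration $\cF$ of $m\ge m_0$ sets.

Generate words $\mathbf c_1,\ldots,\mathbf c_M$ as follows. Independently for each coordinate, draw $\mu$ from $\nu$, and then draw the $M$ symbols independently from $\mu$. Consider minimal configurations of subsets of the index set $[M]$. Call such a configuration $\cF$ \textit{bad} in either of two cases.

\textit{Case 1.} It has $m\ge m_0$ sets and $z(\cF)\le w_m\eps n$. The variable $z(\cF)$ is binomial with parameters $n$ and $P_\cF(\nu)$. By Hoeffding's inequality, this case has probability at most $e^{-2\delta^2n}$.

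\textit{Case 2.} The model is restricted, $\cF=\{X_1,X_2\}$, and there is no coordinate $i$ at which $X_1(i)$ and $X_2(i)$ are distinct singletons. The two sets are disjoint, so this case has probability at most $(1-\delta q^{-2t})^n$.

Every forbidden configuration is bad. For $m\ge m_0$ this follows from Lemma \ref{criterion}. For $m=2$ in a restricted model, a coordinate as in Case 2 would force $\mathbf y(i)$ to equal two different symbols. Two indices carrying the same word also form a bad configuration.

Both probabilities are at most $e^{-\gamma n}$ for some $\gamma>0$. There are at most $KM^{t(t+1)}$ minimal configurations, where $K$ depends only on $t$. Take $M=\lfloor e^{\gamma n/(t(t+1))}\rfloor$. Then some outcome has at most $K$ bad configurations. Deleting one index from each of them leaves a $(t,\eps)$-IPP code of size at least $M-K$.
\end{IEEEproof}

\subsection{Errors over large alphabets}

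\begin{coro}\label{clique}
If $q\ge t(t+1)/2$, or if $t=3$ and $q\ge4$, then
\[
\eps_\err=\eps_\err^D=\frac1{t+1}\prod_{i=1}^t\Big(1-\frac iq\Big).
\]
\end{coro}

\begin{IEEEproof}
Maclaurin's inequality gives $P_{K_{t+1}}(\mu)\le\pi_{t+1}$ for all $\mu$. Hence $\theta\le\pi_{t+1}/(t+1)$.

For the reverse inequality, concentrate $\nu$ on the uniform distribution. If $q\ge t(t+1)/2$ and $s=t-m+1\le t-1$, then
\[
\pi_{s+1}\ge1-\frac{s(s+1)}{2q}\ge1-\frac s{t+1}=\frac m{t+1}.
\]
So Lemma \ref{basic} gives $P_H/m\ge\pi_{t+1}/(t+1)$ for all $H\in\cH_m$.

It remains to treat $t=3$ and $q\in\{4,5\}$. Each of $\cH_2,\cH_3,\cH_4$ has one graph up to isomorphism. The three values of $P_H$ are $420/4^6$, $120/4^5$, $24/4^4$ for $q=4$, and $2420/5^6$, $600/5^5$, $120/5^4$ for $q=5$. In both cases $P_H/m$ is least for $m=4$.
\end{IEEEproof}

\section{Closed forms for $q\ge Ct$}\label{largeq}

\subsection{The extremal graphs}

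Let $s=t-m+1$ and $1\le a\le m-1$. Define $G_{m,a}\in\cH_m$ by taking $s$ copies of a partition $\{S,[m]\setminus S\}$ with $|S|=a$, followed by the partition into singletons. Put $G_m=G_{m,1}$.

The graph $G_m$ consists of an independent set of $t-m+2$ vertices, completely joined to a set of $t$ vertices that induces a clique $K_{m-1}$ and $s$ isolated vertices. It has $e_m$ edges. Counting colorings by the number $k$ of colors on the independent set shows that $P_{G_m}$ is the number $p_m$ of (\ref{pm}).

\begin{theorem}\label{closed}
There is an absolute constant $C$ such that the four thresholds are given by (\ref{answer}) whenever $t\ge2$ and $q\ge Ct$.
\end{theorem}

Throughout this section, $\eta=t/q\le1/C$, the constants in $O(\cdot)$ are absolute, and $C$ is sufficiently large in terms of them. We call $m$ \textit{small} if $m\le\max\{3,t/2\}$.

\subsection{Comparison under the uniform distribution}

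Isolated vertices do not affect $P_G$, so we may regard two graphs as having the same vertex set.

\begin{lemma}\label{edges}
Let $G$ and $G'$ have maximum degree at most $t$, and suppose that their edge sets differ in $d$ edges. Then
\[
\ln\frac{P_G}{P_{G'}}=\frac{e(G')-e(G)+O(\eta d)}q.
\]
\end{lemma}

\begin{IEEEproof}
Consider a uniformly random proper coloring of a graph of maximum degree at most $t$. Given the other colors, the color of a vertex is uniform on a set of between $q-t$ and $q$ colors. Thus two given vertices agree with probability at most $1/(q-t)$.

If $u$ and $v$ are not adjacent, the color of $u$ is absent from the neighborhood of $v$ with probability at least $1-t/(q-t)$. Hence $u$ and $v$ agree with probability $(1+O(\eta))/q$. Adding the edge $uv$ therefore changes $\ln P$ by $-(1+O(\eta))/q$. Now build both $G$ and $G'$ from their intersection, one edge at a time.
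\end{IEEEproof}

The graphs $G_{m,a}$ all have $e_m$ edges, so they need a finer comparison.

\begin{lemma}\label{split}
For $1\le a\le m-1$, we have $P_{G_{m,a}}\ge p_m$.
\end{lemma}

\begin{IEEEproof}
For $w\ge1$, let $T_{s,w}(k)$ count the maps from an $s$-set to $w+k$ colors that use each of $k$ specified colors. It is positive exactly for $0\le k\le s$, and
\begin{align}
T_{s+1,w}(k)&=(w+k)T_{s,w}(k)+kT_{s,w}(k-1),\label{rec1}\\
T_{s,w+1}(k)&=T_{s,w}(k)+T_{s,w}(k+1).\label{rec2}
\end{align}
The sequence $T_{s,w}(k)$ is log-concave in $k$, by the usual induction for triangular arrays \cite{Kurtz}. Indeed, let $T_k=T_{s,w}(k)$ be log-concave, and put $T'_k=T_{s+1,w}(k)$. Expand by (\ref{rec1}), and use $T_{k+1}T_{k-1}\le T_k^2$, $T_kT_{k-2}\le T_{k-1}^2$ and $T_{k+1}T_{k-2}\le T_kT_{k-1}$. This gives $(T'_k)^2-T'_{k+1}T'_{k-1}\ge(T_k+T_{k-1})^2$ for $k\ge1$.

By (\ref{rec2}), the ratio $T_{s,w+1}(k)/T_{s,w}(k)$ is therefore nonincreasing on $0\le k\le s$. Hence
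\begin{equation}\label{tp2}
T_{s,w}(k)\,T_{s,w'}(l)\ge T_{s,w}(l)\,T_{s,w'}(k)\qquad(w\le w',\ k\ge l).
\end{equation}

By symmetry, it suffices to prove $P_{G_{m,a}}\ge P_{G_{m,a-1}}$ for $2\le a\le b=m-a$. Call the vertices of the last level \textit{leaves}. Let $A_1$ and $A_2$ be the sets of $s$ copies of $S$ and of its complement. Delete one leaf belonging to $S$, and call the resulting graph $G^-$. Restoring this leaf, adjacent to the other leaves and to $A_2$, gives $G_{m,a}$. Joining it to $A_1$ instead of $A_2$ gives $G_{m,a-1}$.

In a proper coloring of $G^-$, the leaves use $m-1$ colors. Let $k_j$ count the further colors used on $A_j$. The restored leaf has $q-m+1-k_2$ choices in the first graph, and $q-m+1-k_1$ in the second. So we must show that $k_1-k_2$ has nonnegative sum over the proper colorings of $G^-$.

The number of colorings with given $k_1,k_2$ is
\[
\frac{(q)_{m-1+k_1+k_2}}{k_1!\,k_2!}\;T_{s,a-1}(k_1)\,T_{s,b}(k_2).
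\]
Pairing $(k_1,k_2)$ with $(k_2,k_1)$ and applying (\ref{tp2}) completes the proof.
\end{IEEEproof}

\begin{lemma}\label{smallm}
If $m$ is small, then $P_H\ge p_m$ for all $H\in\cH_m$.
\end{lemma}

\begin{IEEEproof}
Put $\beta_i=|\Pi_i|-1$, a nondecreasing sequence, and put $x=\sum_{i<r}(\beta_i-1)$. If $x=0$, then $H$ is some $G_{m,a}$, and Lemma \ref{split} applies.

Suppose that $x\ge1$. Then $s\ge2$, and since $m$ is small, $s\ge t/2$. Let $h\ge0$ be the number of levels with two blocks. Then
\[
s-h=\sum_{h<i<r}\beta_i\le2x.
\]
By Lemma \ref{basic}, $e_m-e(H)$ is the sum of the $x$ integers in $[1,s]$ that are not among the $t_i$. They all exceed $h$, so
\[
e_m-e(H)\ge x\Big(h+\frac x2\Big)\ge\frac{xs}4\ge\frac{xt}8 .
\]

Choose a partition $\{S,[m]\setminus S\}$ refined by $\Pi_1$, and let $G=G_{m,|S|}$ be the corresponding graph. The first $h$ levels and the last level induce the same graph in $H$ and in $G$. Besides these, $H$ has $\sum_{h<i<r}(\beta_i+1)\le3x$ vertices, and $G$ has $2(s-h)\le4x$. The edge sets thus differ in at most $7xt\le56(e_m-e(H))$ edges. Lemma \ref{edges} gives $P_H\ge P_G$, and Lemma \ref{split} gives $P_G\ge p_m$.
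\end{IEEEproof}

\begin{lemma}\label{largem}
Suppose that $m$ is not small, and let $H\in\cH_m$.
\begin{itemize}
\item[(a)] We have $P_H\ge p_3$.
\item[(b)] If $q\ge t^2/5$, then $P_H/m\ge p_{t+1}/(t+1)$.
\item[(c)] If $q<t^2/5$, then $m'=\lceil t/4\rceil$ is small, $m'\ge3$, and $P_H/m>p_{m'}/m'$.
\end{itemize}
\end{lemma}

\begin{IEEEproof}
All our graphs have at most $t^2$ edges, so we may take $d\le2t^2$ in Lemma \ref{edges}.

(a) Here $m\ge4$ and $t\ge3$. The difference $e_3-e_m$ is the sum of the integers from $s+1$ to $t-2$. There are $m-3\ge t/8$ of them, with average at least $t/3$. Hence $e_3-e(H)\ge t^2/24$, and Lemma \ref{edges} applies.

(b) We may assume that $m\le t$. Since $p_{t+1}=\pi_{t+1}$, Lemma \ref{basic} reduces the claim to $\pi_{s+1}\ge m/(t+1)$. We have
\[
-\ln\pi_{s+1}\le(1+O(\eta))\frac{s(s+1)}{2q},\qquad
\ln\frac{t+1}m\ge\frac{2s}{t+1+m}.
\]
So it suffices that $(1+O(\eta))(s+1)(t+1+m)\le4q$. This holds because
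\[
(s+1)(t+1+m)=t^2-m^2+3t+m+2\le\tfrac34t^2+5t\le\big(\tfrac{15}4+5\eta\big)q.
\]

(c) Now $1/t<\eta/5$, so $t$ is large, and $m'$ is small and at least $3$. Put $x=m/t$, so that $1/2<x\le1+1/t$. Lemmas \ref{basic} and \ref{edges} give
\[
\ln\frac{P_H}{p_{m'}}\ge\frac{t^2}{2q}\Big(\frac9{16}-(1-x)^2-O(\eta)\Big).
\]
The bracket is positive and $t^2/(2q)>5/2$. Therefore
\[
\ln\frac{P_H/m}{p_{m'}/m'}\ge g(x)-O(\eta),\qquad
g(x)=\frac52\Big(\frac9{16}-(1-x)^2\Big)-\ln(4x).
\]
On $[1/2,1]$, the derivative $5(1-x)-1/x$ changes sign once, from positive to negative. Also $g(1/2)>0.08$ and $g(1)>0.019$. Thus $g(x)\ge0.019-O(\eta)$ on the whole range, and the claim follows.
\end{IEEEproof}

\subsection{Optimality of the uniform distribution}

\begin{lemma}\label{uniform}
If $m$ is small or $m=t+1$, then $P_{G_m}(\mu)\le p_m$ for all $\mu$.
\end{lemma}

\begin{IEEEproof}
For $m=t+1$ this is Maclaurin's inequality. Let $m$ be small and put $G=G_m$. This graph has $v$ vertices, where $t\le v\le2t$. It contains a spanning complete bipartite graph with both sides of size at least $t/2$, and it has at least $t^2/2$ edges.

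Let $\mu$ maximize $P_G(\mu)$. Give each coloring the weight $\prod_u\mu(\text{color of }u)$, and write $Z(G')=P_{G'}(\mu)$ and $Z=Z(G)>0$. Regard $Z$ as a homogeneous polynomial of degree $v$ in the variables $\mu(c)$. By maximality and Euler's identity,
\begin{equation}\label{kkt}
\partial_cZ\le vZ\quad\text{for all $c$, with equality if $\mu(c)>0$.}
\end{equation}

\textit{Step 1: no color is heavy.} Let $Y_{u,c}$ be the weight of the proper colorings of $G-u$ in which $c$ occurs on a neighbor of $u$. Put $Y=\sum_uZ(G-u)$. Then
\[
\partial_cZ=Y-\sum_uY_{u,c},\qquad \sum_cY_{u,c}\le t\,Z(G-u).
\]
Summing (\ref{kkt}) over $c$ gives $(q-t)Y\le qvZ$. Hence, if $\mu(c)>0$,
\[
\sum_uY_{u,c}=Y-vZ\le\frac{vt}{q-t}Z.
\]
Let $\rho Z$ be the weight of the proper colorings of $G$ that use $c$. In each of them, at least $t/2$ vertices have a neighbor of color $c$. Deleting such a vertex $u$ gives a coloring counted by $Y_{u,c}$. So $\rho Zt/2\le\sum_uY_{u,c}$, and therefore $\rho\le4t/(q-t)$.

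On the other hand, the proper colorings that use $c$ at a given vertex and nowhere else have weight at least $\mu(c)(1-\rho)Z$. Thus $\rho\ge v\mu(c)(1-\rho)$. It follows that
\begin{equation}\label{light}
\mu(c)\le\frac4{q-5t}\qquad\text{for all }c.
\end{equation}

\textit{Step 2: all colors have equal weight.} Inclusion-exclusion over the edges gives
\[
Z=\sum_{E'\subseteq E(G)}(-1)^{|E'|}\prod_K\sum_c\mu(c)^{|K|},
\]
where $K$ runs over the vertex sets of the components of $(V(G),E')$. Hence
\[
\partial_cZ=\sum_{\emptyset\ne K\subseteq V(G)}\kappa(K)\,|K|\,\mu(c)^{|K|-1}Z(G-K),
\]
where $\kappa(K)$ is the sum of $(-1)^{|E'|}$ over the connected spanning subgraphs $(K,E')$ of $G[K]$.

By Penrose's inequality (see \cite{Sokal}), $|\kappa(K)|$ is at most the number of spanning trees of $G[K]$. Each vertex lies in at most $(4t)^{k-1}$ subtrees with $k$ vertices, since there are at most $4^{k-1}$ plane trees of that order. Therefore
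\[
\sum_{|K|=k}|\kappa(K)|\le8t^2(4t)^{k-2}.
\]
Coloring the vertices of $K$ one at a time and using (\ref{light}), we also get $Z\le Z(G-K)\le2^{|K|}Z$.

Suppose that $x=\mu(a)>y=\mu(b)$. In $\partial_aZ-\partial_bZ$, the terms with $|K|=1$ cancel, and each edge has $\kappa=-1$. Since $x^{k-1}-y^{k-1}\le kx^{k-2}(x-y)$ and $tx=O(\eta)$,
\[
\frac{\partial_aZ-\partial_bZ}{(x-y)Z}\le-t^2+8t^2\sum_{k\ge3}k^22^k(4tx)^{k-2}=-(1-O(\eta))t^2<0.
\]
This contradicts (\ref{kkt}). So $\mu$ is uniform.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{closed}]
Fix a model, and let $\theta_0$ be the minimum of $P_H/w_m$ over all $m\ge m_0$ and $H\in\cH_m$. Concentrating $\nu$ on the uniform distribution gives $\theta\ge\theta_0$.

Consider erasures first. Up to an isolated vertex, $G_{m+1}$ arises from $G_m$ by deleting $t$ edges and adding $m-1$. If $m\le t$ is small, then $t-m+1\ge t/3$, so Lemma \ref{edges} gives $p_m\le p_{m+1}$. Together with Lemmas \ref{smallm} and \ref{largem}(a), this shows that $\theta_0=p_{m_0}$.

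For errors, Lemmas \ref{smallm} and \ref{largem}(b),(c) show that $\theta_0=p_m/m$ for some $m\ge m_0$ that is small or equal to $t+1$. Since every $G_m$ belongs to $\cH_m$, this value is $\min_{m\ge m_0}p_m/m$.

In all four models, then, $\theta_0$ is attained by a graph $G_m$ covered by Lemma \ref{uniform}. Every mixture satisfies $P_{G_m}(\nu)/w_m\le\theta_0$, so $\theta\le\theta_0$. Theorem \ref{general} completes the proof.
\end{IEEEproof}

\subsection{Remarks}

Corollary \ref{clique} gives the error threshold for $t=2$ and $t=3$ over every alphabet with $q>t$. In these cases the strongest attack uses the $t$-subsets of $t+1$ codewords. This pattern does not persist.

\begin{coro}\label{middle}
If $Ct\le q<t^2/5$, then $\eps_\err\le\eps_\err^D<\pi_{t+1}/(t+1)$. If $q/t\to\infty$ and $q/t^2\to0$, then
\[
\eps_\err=(e+o(1))\,\frac tq\,\eps_\era ,
\]
and the same holds for $\eps_\err^D$.
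\end{coro}

\begin{IEEEproof}
The first claim follows from Theorem \ref{closed} and Lemma \ref{largem}(c) with $H=K_{t+1}$.

For the second, $G_m$ arises from $K_{t,t}$ by deleting $(m-2)t$ edges and adding $\binom{m-1}2\le(m-2)t/2$ edges. Lemma \ref{edges} gives
\[
\frac{p_m}{p_2}=\exp\Big((1+O(\eta))\frac{(m-2)t}q\Big(1-\frac{m-1}{2t}\Big)\Big).
\]
For $m=\lceil q/t\rceil$, this yields $p_m/(mp_2)=(e+o(1))t/q$.

Now fix a small $\delta>0$. For $m\le\delta t$, the inequality $e^y\ge ey$ gives $p_m/(mp_2)\ge(1-\delta-o(1))et/q$. For $m>\delta t$, we have $p_m/(mp_2)\ge e^{\delta t^2/(3q)}/(t+1)$. This is of larger order than $t/q$, because $t^2/q\to\infty$. Letting $\delta\to0$ proves the claim.
\end{IEEEproof}

Thus, in this range, tolerating errors rather than erasures lowers the threshold by a factor of about $q/(et)$. For unique decoding of ordinary codes, the corresponding factor is $2$.

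\section{Conclusion}\label{conclusion}

We have determined the critical proportion of mutations for robust $t$-IPP codes, for all $q>t\ge2$ and in four models. Uncrossing reduced the forbidden configurations to the graphs in $\cH_m$, and gave the exact formula (\ref{theta}). For $q\ge Ct$, the uniform distribution and the graphs $G_m$ are extremal, which gave the closed forms (\ref{answer}). We have not optimized $C$. For $t<q<Ct$, apart from the cases in Corollary \ref{clique}, our answer is the finite problem (\ref{theta}) and not a closed form. It would be interesting to know whether the uniform distribution is optimal in that range too.

\end{document}
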